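\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
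\DeclareMathOperator{\Dr}{Dr}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fd}{{\mathfrak{d}}}
\newcommand{\Fi}{{\mathfrak{i}}}
\newcommand{\Fn}{{\mathfrak{n}}}
\newcommand{\Fp}{{\mathfrak{p}}}
\newcommand{\Fr}{{\mathfrak{r}}}
\newcommand{\ulD}{{\underline{D}}}
\newcommand{\ulE}{{\underline{E}}}
\newcommand{\ulM}{{\underline{M}}}
\newcommand{\ulN}{{\underline{N}}}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\title{Optimal dual isogenies for Anderson $A$-modules\\ and $A$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartl proved that an isogeny $f$ of abelian Anderson $A$-modules or $A$-motives over a ring has a dual $g$ with $g\circ f=a$ for some non-zero $a\in A$. We give sharp bounds for $a$ in terms of the degree $\Fd\subset A$ of $f$ and the dimension $d$, valid over every ring. The kernel of $f$ is killed by $\Fd$ when the base is reduced or flat over $A$, but not in general. The least power of $\Fd$ which always kills it is $\Fd^{d\circ d}$, where $\circ$ is the Hopf--Stiefel function in characteristic $p$. The kernel is also killed by $\Fd^2$ times a bounded power of the radical of $\Fd$, and for $d\ge2$ the exponent $2$ cannot be lowered. We further extend Hartl's comparison between isogenies of modules and of motives to non-abelian Anderson modules, show that the motives of abelian Anderson modules are closed under isogeny, and prove that in the abelian case one fiber decides whether a morphism over a connected base is an isogeny.

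\noindent
{\it Mathematics Subject Classification (2020)\/}: 11G09, (14K02, 14L15, 13A35)
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The abelian $t$-modules and $t$-motives of Anderson \cite{Anderson} were carried over to arbitrary base rings by Hartl \cite{Hartl}, who also developed their theory of isogenies. Our aim is to make this theory quantitative, with optimal exponents. Let $C$ be a smooth projective geometrically irreducible curve over a finite field $\BF_q$ of characteristic $p$, fix a closed point $\infty\in C$, and put $A=\Gamma(C\smallsetminus\{\infty\},\CO_C)$. An \emph{$A$-ring} is a commutative ring $R$ with a homomorphism $\gamma\colon A\to R$. The ring $A_R:=A\otimes_{\BF_q}R$ carries the endomorphism $\sigma\colon a\otimes b\mapsto a\otimes b^q$ and the invertible ideal $\CJ$ generated by all $a\otimes1-1\otimes\gamma(a)$.

\begin{definition}\label{DefModule}
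An \emph{Anderson $A$-module of dimension $d$ over $R$} is a pair $\ulE=(E,\phi)$, where $E$ is a smooth affine commutative $R$-group scheme and $\phi\colon A\to\End(E)$ is a ring homomorphism, such that
\begin{enumerate}
\item \label{DefModule_A} $E$ becomes isomorphic to the $\BF_q$-module scheme $\BG_a^d$ over a faithfully flat $R$-algebra, and
\item $\CJ^d\cdot\Lie E=0$.
\end{enumerate}
Its \emph{motive} $\ulM(\ulE)$ is the $A_R$-module $M=M(\ulE)$ of $\BF_q$-linear homomorphisms $E\to\BG_{a,R}$, with the map $\tau_M\colon\sigma^*M\to M$ induced by the Frobenius of $\BG_{a,R}$. One calls $\ulE$ \emph{abelian} if $M$ is locally free of constant finite rank over $A_R$.
\end{definition}

In the abelian case this is \cite[Definition~1.2]{Hartl}, and $\ulM(\ulE)$ is an \emph{effective $A$-motive}: a locally free $A_R$-module $M$ of constant finite rank with a map $\tau_M\colon\sigma^*M\to M$ whose cokernel is killed by a power of $\CJ$. Non-abelian modules are studied for example in \cite{GM,Maurischat}. An \emph{isogeny} of Anderson $A$-modules is a finite surjective morphism. A morphism of motives, abelian or not, is an \emph{isogeny} if it is injective and its cokernel is a finite locally free $R$-module.

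Hartl's main results concern the abelian case. The first \cite[Theorem~5.9]{Hartl} says that $f$ is an isogeny exactly when $\ulM(f)$ is one, and that $\ker f$ then corresponds to $\coker\ulM(f)$. The second \cite[Theorem~5.12 and Corollary~5.15]{Hartl} says that $\ker f$ is killed by some $0\ne a\in A$, so that there is a dual isogeny $g$ with $g\circ f=\phi_a$. No bound for $a$ is given there. Over a field, Bornhofen and Hartl \cite[\S\,2]{BH2} attached to an isogeny of pure motives its \emph{degree}, an ideal of $A$, and showed that it kills the cokernel. We are not aware of any earlier bound over rings.

The degree makes sense over every $A$-ring; see Definition~\ref{DefDegree}. It is an ideal $\Fd\subset A$ whose index equals the order of $\ker f$. By a theorem of Deligne \cite[\S\,1]{TateOort}, a commutative finite locally free group scheme is killed by its order, so one may expect $\Fd$ to kill $\ker f$. This turns out to be false in every dimension $d\ge2$. The correct statement involves the \emph{Hopf--Stiefel number}
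\[
h\circ h\;:=\;\min\bigl\{\,e\colon(x-y)^e=0\text{ in }\BF_p[x,y]/(x^h,y^h)\,\bigr\}\,.
\]
It lies between $h$ and $2h-1$. It equals $2h-1$ if $p\ge 2h-1$, and for $p=2$ it is the least power of $2$ which is at least $h$; see Lemma~\ref{LemmaHopf}. Our main result is the following theorem, in which one may always take $h=d$.

\bigskip\noindent
{\bfseries Theorem~\ref{ThmMain}.}
{\itshape
Let $f\colon\ulE\to\ulE'$ be an isogeny of degree $\Fd$ between Anderson $A$-modules of dimension $d$ over an $A$-ring $R$, and suppose that $\CJ^h$ kills $\Lie E$ and $\Lie E'$. Then $\ker f$ is killed
\begin{enumerate}
\item by $\Fd$, if $\Lie\phi_a$ and $\Lie\phi'_a$ have the same characteristic polynomial for all $a\in A$, for instance if $R$ is reduced, or $R$ is flat over $A$, or $h=1$;
\item by $\Fd^{h\circ h}$ in all cases;
\item by $\Fd^2\cdot\rad(\Fd)^{h(d+1)\lceil\log_qh\rceil}$ in all cases.
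\end{enumerate}
The corresponding statements hold for cokernels of isogenies of effective $A$-motives.
}

\bigskip

Thus an isogeny of abelian modules has a dual with respect to every non-zero element of these ideals (Corollary~\ref{CorDual}). The exponents $h\circ h$ and $2$ are best possible, for every $A$ and at every prime.

\bigskip\noindent
{\bfseries Theorem~\ref{ThmSharp}.}
{\itshape
Let $\Fp\subset A$ be a maximal ideal and let $1\le h\le d$. Over suitable Artinian $A$-rings there are isogenies between abelian Anderson $A$-modules of dimension $d$, with Lie algebras killed by $\CJ^h$,
\begin{enumerate}
\item of degree $\Fp$, whose kernel has annihilator $\Fp^{h\circ h}$;
\item of degree $\Fp^n$, whose kernel has annihilator $\Fp^{2n}$, for any $n\ge1$, provided $h\ge2$.
\end{enumerate}
}

\bigskip

To summarize, let $e(n,d)$ be the least $e$ such that $\Fp^e$ kills the kernel of every isogeny of degree $\Fp^n$ between abelian Anderson $A$-modules of dimension $d$, over every $A$-ring. Then for $d\ge2$
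\[
\max_{n\ge1}\frac{e(n,d)}{n}\;=\;d\circ d\qquad\text{and}\qquad\lim_{n\to\infty}\frac{e(n,d)}{n}\;=\;2\,.
\]
We do not compute each single value $e(n,d)$, and we do not claim that the exponent of $\rad(\Fd)$ above is optimal.

Hartl's first result is extended in Section~\ref{SectIsog}. We remove the hypothesis that the modules are abelian, and we show that only one of the two motives has to come from a module (Theorem~\ref{ThmIsog}). In particular, an effective $A$-motive of dimension $d$ which is isogenous to the motive of an abelian Anderson $A$-module of dimension $d$ is itself such a motive (Corollary~\ref{CorImage}). Section~\ref{SectShtukas} defines the degree and reduces the main theorem to a problem about a nilpotent matrix and its Frobenius twist. This problem is solved in Section~\ref{SectMatrices} with the help of symmetric functions. In the last Section~\ref{SectFibers} we generalize \cite[Theorem~5.12]{Hartl} from isogenies to all morphisms of $A$-motives, and deduce that over a connected base a single fiber detects isogenies.

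\subsection*{Notation}
We write
\begin{tabbing}
$\sigma^*V=V\otimes_{R,\,b\mapsto b^q}R$\quad\=\kill
$R\{\tau\}$\> for the skew polynomial ring with $\tau b=b^q\tau$,\\[1mm]
$\sigma^*V=V\otimes_{R,\,b\mapsto b^q}R$\> for the Frobenius twist of an $R$-module or $A_R$-module $V$,\\[1mm]
$\omega_M=\coker\tau_M$\> for a motive $\ulM=(M,\tau_M)$,\\[1mm]
$\BF_\Fp=A/\Fp$\> for the residue field of a maximal ideal $\Fp\subset A$,\\[1mm]
$\rad(\Fd)$\> for the product of the primes dividing a non-zero ideal $\Fd\subset A$.
\end{tabbing}
A linear map $\sigma^*V\to V$ is the same as a left $R\{\tau\}$-module structure on $V$. We shall use \cite[Lemma~2.2]{Hartl}: if a map between finite locally free $A_R$-modules of equal rank has a cokernel which is finitely generated over $R$, then the map is injective and the cokernel is locally free over $R$. This applies in particular to $\tau_M$ for an effective $A$-motive $\ulM$.

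\section{Isogenies of Anderson $A$-modules}\label{SectIsog}

For a left $R\{\tau\}$-module $V$ let $\Dr_q(V)$ be Drinfeld's affine $\BF_q$-module scheme \cite[\S\,2]{Drinfeld}. Its points in an $R$-algebra $R'$ are $\Hom_{R\{\tau\}}(V,R')$, where $\tau$ acts on $R'$ as the $q$-th power. For an $\BF_q$-module scheme $G$ let $M_q(G)$ be the $R\{\tau\}$-module of $\BF_q$-linear homomorphisms $G\to\BG_{a,R}$. We need three known facts, none of which involves the action of $A$.

\smallskip\noindent
(F1) The functors $M_q$ and $\Dr_q$ are mutually quasi-inverse anti-equivalences, compatible with base change, between the $\BF_q$-module schemes $E$ as in Definition~\ref{DefModule}\ref{DefModule_A} and the $R\{\tau\}$-modules $M$ which become free of rank $d$ over a faithfully flat $R$-algebra. The map $\tau_M$ is injective, and $\omega_M$ is the dual of $\Lie E$. This follows by descent from the case $E=\BG_a^d$; see \cite[Remark~3.3, proof of Theorem~3.5, Example~4.6]{Hartl}.

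\smallskip\noindent
(F2) If $V$ is locally free of rank $n$ over $R$, then $\Dr_q(V)$ is finite locally free of order $q^n$ and $M_q(\Dr_q(V))=V$; see \cite[\S\,2]{Drinfeld}, \cite[Theorem~2]{Abrashkin} and \cite[Theorem~4.7]{Hartl}.

\smallskip\noindent
(F3) A homomorphism $f\colon E\to E'$ of smooth affine commutative group schemes with connected fibers is finite and surjective if and only if $\ker f$ is finite and the relative dimensions agree. Then $f$ is faithfully flat, $\ker f$ is finite locally free, and $E'=E/\ker f$; see \cite[Proposition~5.2 and Corollary~5.3]{Hartl}.

\medskip

Let $M'\subset M$ be an isogeny, either of effective $A$-motives or of motives of Anderson $A$-modules. Put $V=M/M'$ and let $F\colon\sigma^*V\to V$ be induced by $\tau_M$. As $V$ is flat over $R$, we have $\sigma^*M'\subset\sigma^*M$. The module $W:=M/\tau_M(\sigma^*M')$ therefore sits in exact sequences of $A_R$-modules
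\begin{equation}\label{EqTwoSeq}
0\to\omega_{M'}\to W\to V\to0\qquad\text{and}\qquad0\to\sigma^*V\to W\to\omega_M\to0\,.
\end{equation}
In particular $\rk_R\omega_{M'}=\rk_R\omega_M$. If $F$ is bijective, then $\omega_{M'}\cong\omega_M$ by the snake lemma.

\begin{lemma}\label{LemmaFree}
Let $M=R\{\tau\}^d$ and let $M'\subset M$ be an $R\{\tau\}$-submodule such that $V=M/M'$ is finite locally free over $R$. Then Zariski locally on $\Spec R$ the $R\{\tau\}$-module $M'$ is free of rank $d$.
\end{lemma}

\begin{proof}
Let $m_1,\ldots,m_d$ be the standard basis of $M$, and let $k$ be the residue field of a point of $\Spec R$. Filter $V\otimes_Rk$ by the $k\{\tau\}$-submodules generated by $m_1,\ldots,m_i$. If the $i$-th graded piece has dimension $n_i$, then it has the basis $m_i,\tau m_i,\ldots,\tau^{n_i-1}m_i$. Let $U\subset M$ be the $R$-span of all $\tau^jm_i$ with $j<n_i$. After shrinking $\Spec R$ around the point, the map $U\to V$ is bijective. So there are $u_i\in U$ with $m'_i:=\tau^{n_i}m_i-u_i\in M'$.

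Give $\tau^jm_i$ the degree $j-n_i$. Then $U$ is the part of $M$ of negative degree, and $\tau^jm'_i$ is the sum of $\tau^{n_i+j}m_i$ and terms of smaller degree. Hence the $\tau^jm'_i$ form an $R$-basis of a complement of $U$ in $M$. This complement lies in $M'$, and it equals $M'$ because $M'\cap U=0$.
\end{proof}

Parts \ref{ThmIsog_A} and \ref{ThmIsog_B} of the next theorem are due to Hartl for abelian modules. Compare part \ref{ThmIsog_C} with \cite[Proposition~1.6]{BH1}, which treats pure motives over a field.

\begin{theorem}\label{ThmIsog}
Let $\ulE$ be an Anderson $A$-module of dimension $d$ over $R$, not necessarily abelian.
\begin{enumerate}
\item \label{ThmIsog_A} A morphism $f\colon\ulE\to\ulE'$ of Anderson $A$-modules is an isogeny if and only if $\ulM(f)$ is one.
\item \label{ThmIsog_B} In that case $\ker f=\Dr_q(\coker\ulM(f))$ and $\coker\ulM(f)=M_q(\ker f)$. In particular, both have the same annihilator in $A$.
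\item \label{ThmIsog_C} The map $f\mapsto\operatorname{im}\ulM(f)$ is a bijection from the isomorphism classes of isogenies with source $\ulE$ to the $\tau$-stable $A_R$-submodules $M'\subset M(\ulE)$ such that $M(\ulE)/M'$ is finite locally free over $R$ and $\CJ^d\cdot\omega_{M'}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be any morphism, and put $V=\coker\ulM(f)$ and $G=\ker f$. By (F1) and the left exactness of $\Hom$ we have $G=\Dr_q(V)$. If $\ulM(f)$ is an isogeny, then $G$ is finite by (F2) and $\dim\ulE'=d$ by \eqref{EqTwoSeq}. So $f$ is an isogeny by (F3).

Conversely let $f$ be an isogeny, and put $B=\Gamma(G,\CO_G)$. Since $E'=E/G$, the sequence $0\to M(\ulE')\to M(\ulE)\to B$ is exact, and the same holds after every base change. Thus $\ulM(f)$ is injective, and $V\to B$ stays injective modulo every ideal of $R$. It follows that the finitely generated $R$-module $B/V$ is flat. For each residue field $k$ of $R$ the space $V\otimes_Rk$ has finite dimension, and $\dim_kB\otimes_Rk=q^{\dim_kV\otimes_Rk}$ by (F2). So the rank of $B/V$ is locally constant, and $B/V$ is finite locally free by \cite[Tags 00NZ and 00NX]{Stacks}. Therefore $V$ is a direct summand of $B$ and is finite locally free. This proves \ref{ThmIsog_A}, and \ref{ThmIsog_B} follows from (F2).

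Let $M'$ be as in \ref{ThmIsog_C}. By Lemma~\ref{LemmaFree} it becomes free of rank $d$ over $R'\{\tau\}$ for some faithfully flat $R$-algebra $R'$. By (F1) its inclusion in $M(\ulE)$ equals $\ulM(f)$ for a morphism $f\colon\ulE\to\ulE'$ of Anderson $A$-modules, which is unique up to isomorphism. It is an isogeny by \ref{ThmIsog_A}.
\end{proof}

\section{Finite $A$-shtukas and their degree}\label{SectShtukas}

\begin{definition}\label{DefShtuka}
Let $h\ge1$. A \emph{finite $A$-shtuka bounded by $h$} is an $A_R$-module $V$ which is finite locally free over $R$, together with an $A_R$-linear map $F\colon\sigma^*V\to V$, such that for each $j\in\CJ^h$ there is an $A_R$-linear map $\Psi_j\colon V\to\sigma^*V$ with $F\Psi_j=j\cdot\id_V$ and $\Psi_jF=j\cdot\id_{\sigma^*V}$.
\end{definition}

The elements $j$ for which $\Psi_j$ exists form an ideal, so this notion is stable under base change. The maps $\Psi_j$ are modeled on the Verschiebung of Taguchi \cite{Taguchi}.

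\begin{example}\label{ExCoker}
In the situation of \eqref{EqTwoSeq} assume that $\CJ^h$ kills $\omega_M$ and $\omega_{M'}$. For $j\in\CJ^h$ the map $\tau_M^{-1}\circ j\colon M\to\sigma^*M$ is defined and sends $M'$ into $\sigma^*M'$. Hence $V=M/M'$ is a finite $A$-shtuka bounded by $h$.
\end{example}

\begin{lemma}\label{LemmaTorsion}
Every finite $A$-shtuka $V$ is killed by a non-zero element of $A$.
\end{lemma}

\begin{proof}
Take $t\in A\smallsetminus\BF_q$, a power $K\ge h$ of $q$, and $j=t^K-\gamma(t)^K\in\CJ^h$. The maps $F\Psi_j$ and $\Psi_jF$ have the same characteristic polynomial. So $t^K$ has the same characteristic polynomial $P$ on $V$ and on $\sigma^*V$, that is, the coefficients $b$ of $P$ satisfy $b^q=b$. Such elements are locally constant functions with values in $\BF_q$. Thus $\Spec R$ is a finite disjoint union of open sets on each of which $P$ has coefficients in $\BF_q$. There $V$ is killed by $0\ne P(t^K)\in A$, and we take the product of these elements.
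\end{proof}

Consequently $V$ is the direct sum of finitely many $\Fp$-primary components $V_\Fp$, each of which is a finite $A$-shtuka. We describe them locally, using the same decomposition as \cite[\S\,2]{BH2} and \cite[\S\,7]{Hartl}. Fix $\Fp$, choose $z\in\Fp\smallsetminus\Fp^2$, and put $\zeta=\gamma(z)$, $\delta=[\BF_\Fp:\BF_q]$ and $\hat q=q^\delta$. Let $\hat\sigma$ be the operation of raising all entries of a matrix, or all coefficients of a polynomial, to the $\hat q$-th power.

\begin{proposition}\label{PropLocal}
Assume that $R$ is local and admits an $\BF_q$-homomorphism $\iota\colon\BF_\Fp\to R$. Then there is a nilpotent matrix $Z\in R^{n\times n}$ such that $V_\Fp\cong(R^n)^{\delta}$, with $z$ acting by the blocks $Z,\sigma(Z),\ldots,\sigma^{\delta-1}(Z)$. Put $Z'=\hat\sigma(Z)$, and let $\chi$ and $\chi'=\hat\sigma(\chi)$ be the characteristic polynomials of $Z$ and $Z'$.
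\begin{enumerate}
\item \label{PropLocal_A} If $\gamma(\Fp)$ contains a unit, then $\chi=\chi'$.
\item \label{PropLocal_B} Otherwise there are $\hat F,\hat\Psi\in R^{n\times n}$ with
\begin{equation}\label{EqMatrices}
Z\hat F=\hat FZ',\qquad Z'\hat\Psi=\hat\Psi Z,\qquad\hat F\hat\Psi=(Z-\zeta)^h,\qquad\hat\Psi\hat F=(Z'-\zeta)^h.
\end{equation}
If moreover $V=M/M'$ is as in Example~\ref{ExCoker}, and $\xi$ and $\xi'$ are the characteristic polynomials of $z$ on $\omega_M$ and $\omega_{M'}$, then
\begin{equation}\label{EqCharPoly}
\chi\cdot\xi'\;=\;\chi'\cdot\xi\,.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Fp^N$ kill $V_\Fp$. Since $A/\Fp^N=\BF_\Fp[z]/(z^N)$, the ring $A_R/\Fp^NA_R$ is a product of $\delta$ local rings $R[z]/(z^N)$. We index them by $i\in\BZ/\delta\BZ$, so that $b\in\BF_\Fp$ maps to $\iota(b)^{q^i}$ in the $i$-th factor. Accordingly $V_\Fp=\bigoplus_iV_i$, and $F$ has components $F_i\colon\sigma^*V_{i-1}\to V_i$.

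As $A_R/\CJ=R$ is local, $\CJ$ lies in exactly one maximal ideal $\Fn$ of $A_R$. In case \ref{PropLocal_A} it belongs to none of the $\delta$ factors. In case \ref{PropLocal_B} it belongs to one of them, and after changing $\iota$ this is the one with $i=0$. In each factor to which $\Fn$ does not belong, some $j\in\CJ^h$ is a unit, so that $F_i$ is bijective. Hence $V_i\cong\sigma^{i*}V_0$ for $0\le i<\delta$, and $\sigma^*V_{\delta-1}\cong\sigma^{\delta*}V_0$. Let $Z$ be the matrix of $z$ in a basis of $V_0$. In case \ref{PropLocal_A} also $F_0$ is bijective, so $Z$ and $Z'$ are conjugate. In case \ref{PropLocal_B} let $\hat F$ and $\hat\Psi$ be the matrices of the $0$-th components of $F$ and of $\Psi_j$ for $j=(z-\zeta)^h$.

Finally localize \eqref{EqTwoSeq} at $\Fn$. This leaves $\omega_M$ and $\omega_{M'}$ unchanged and replaces $V$ and $\sigma^*V$ by $V_0$ and $\sigma^*V_{\delta-1}$. So both sides of \eqref{EqCharPoly} equal the characteristic polynomial of $z$ on $W_\Fn$.
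\end{proof}

For general $R$ the proposition applies to the local rings of the faithfully flat $R$-algebra $R\otimes_{\BF_q}\BF_\Fp$. In particular, the rank of $V_\Fp$ is divisible by $[\BF_\Fp:\BF_q]$. This allows us to extend the definition in \cite[\S\,2]{BH2} to rings.

\begin{definition}\label{DefDegree}
The \emph{degree} of a finite $A$-shtuka $V$ is $\prod_\Fp\Fp^{\,\rk_RV_\Fp/[\BF_\Fp:\BF_q]}$. The degree of an isogeny of motives is that of its cokernel, and the degree of an isogeny $f$ of Anderson $A$-modules is that of $\ulM(f)$.
\end{definition}

The degree is a locally constant function on $\Spec R$ with values in the non-zero ideals of $A$. It commutes with base change and is multiplicative in compositions. When we speak of an isogeny \emph{of degree $\Fd$}, we mean that this function is constant. This can always be arranged by splitting $R$ into a finite product. By (F2) the order of $\ker f$ is then $\#A/\Fd$.

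\section{Nilpotent matrices}\label{SectMatrices}

In this section $R$ is a local $\BF_p$-algebra, $\zeta$ is an element of its maximal ideal, $\hat q>1$ is a power of $p$, and $h,n\ge1$. We are given $Z,\hat F,\hat\Psi\in R^{n\times n}$ which satisfy \eqref{EqMatrices} with $Z'=\hat\sigma(Z)$, and we assume that $Z$ is nilpotent. We regard $z$ as a variable and write
\[
\chi(z)=\det(z-Z)=z^n+a_1z^{n-1}+\ldots+a_n\,,\qquad\chi'=\hat\sigma(\chi)\,,\qquad I=(a_1,\ldots,a_n)\subset R\,.
\]
The ideal $I$ is nilpotent. Since $a_i-a_i^{\hat q}$ is a unit multiple of $a_i$,
\begin{equation}\label{EqContent}
\text{the coefficients of $\chi-\chi'$ generate $I$.}
\end{equation}

\begin{lemma}\label{LemmaRelations}
\begin{enumerate}
\item \label{Rel_A} If $\hat q^m\ge h$, then $\hat\sigma^m(\chi)=z^n$.
\item \label{Rel_B} $(Z-\zeta)^h\,\chi'(Z)=0$.
\item \label{Rel_C} $\chi'(\zeta)^h\cdot I=0$ and $\chi'(\zeta)^h\,\chi'(Z)=0$.
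\item \label{Rel_D} $\det\bigl(1+\psi(Z)(Z-\zeta)^h\bigr)=\det\bigl(1+\psi(Z')(Z'-\zeta)^h\bigr)$ for every polynomial $\psi$ with coefficients in a commutative $R$-algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{Rel_A} Put $K=\hat q^m$. The matrices $Z^K-\zeta^K$ and $Z'^K-\zeta^K$ are the two products of $\hat F$ and $\hat\Psi(Z-\zeta)^{K-h}$. So $Z^K$ and $Z'^K$ have the same characteristic polynomial. This says $a_i^K=a_i^{K\hat q}$, whence $a_i^K=0$.

\smallskip\noindent
\ref{Rel_B} The left side equals $\hat F\chi'(Z')\hat\Psi$, which vanishes by the Cayley--Hamilton theorem.

\smallskip\noindent
\ref{Rel_C} From $(z-Z)\hat F=\hat F(z-Z')$ we get $\det\hat F\cdot(\chi-\chi')=0$. So $\det\hat F$ kills $I$ by \eqref{EqContent}, and so does its multiple $\det(\hat\Psi\hat F)=\pm\chi'(\zeta)^h$. The matrix $\chi'(Z)=\chi'(Z)-\chi(Z)$ has entries in $I$.

\smallskip\noindent
\ref{Rel_D} This is Sylvester's identity $\det(1+XY)=\det(1+YX)$ for $X=\psi(Z)\hat F$ and $Y=\hat\Psi$.
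\end{proof}

Consider the polynomial ring $S=\BF_p[\eta,\alpha_1,\ldots,\alpha_n]$, graded by giving $\eta$ weight $1$ and $\alpha_i$ weight $i$. Let $S_+$ be the ideal $(\alpha_1,\ldots,\alpha_n)$. We give $z$ weight $1$, so that $X(z):=z^n+\alpha_1z^{n-1}+\ldots+\alpha_n$ is homogeneous. Define ring homomorphisms
\[
\ev\colon S\to R,\quad\eta\mapsto\zeta,\ \alpha_i\mapsto a_i\qquad\text{and}\qquad\Phi\colon S\to S,\quad\eta\mapsto\eta,\ \alpha_i\mapsto\alpha_i^{\hat q}\,.
\]
The point of the following arguments is that $\Phi$ strictly increases the weight of every monomial in $S_+$.

\begin{lemma}\label{LemmaWeight}
Every homogeneous element of $S_+$ of weight at least $(2h-1)n$ lies in $\ker(\ev)$.
\end{lemma}

\begin{proof}
1. Writing $X(z)=\prod_{i=1}^n(z-\eta-x_i)$ identifies $S$ with the ring of symmetric polynomials in $x_1,\ldots,x_n$ over $\BF_p[\eta]$. It has the $\BF_p[\eta]$-basis of monomial symmetric polynomials $m_\lambda$, where $\lambda$ runs over the partitions with at most $n$ non-zero parts. Let $\pi\colon S\to\BF_p[\eta]$ be the projection with kernel $S_+$, and put $r_\lambda=m_\lambda-\pi(m_\lambda)\in S_+$. This element is homogeneous of weight $|\lambda|$. We use the letter $\mu$ for non-empty partitions all of whose non-zero parts are $\ge h$, and the letter $\nu$ for partitions all of whose parts are $<h$. Let $\Fr\subset S_+$ be the ideal of $S$ generated by the $r_\mu$. We claim that
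\begin{equation}\label{EqSpan}
S_+\;=\;\Fr\,+\,\sum_\nu\BF_p[\eta]\cdot r_\nu\,.
\end{equation}
It suffices to prove $S=\Fr+\sum_\nu\BF_p[\eta]\,m_\nu$ and to apply $\id-\pi$. By the graded Nakayama lemma we may prove this equality modulo $\eta$, where $r_\mu\equiv m_\mu$. A partition $\lambda$ with a part $\ge h$ is uniquely a union of some $\mu$ and some $\nu$. Then $m_\mu m_\nu-m_\lambda$ is a linear combination of $m_\kappa$, where $\kappa$ has a part $\ge h$ and fewer non-zero parts than $\lambda$. By induction on the number of parts, $m_\lambda\in\Fr+(\eta)$. This proves \eqref{EqSpan}.

\medskip\noindent
2. Let $s_h,s_{h+1},\ldots$ be finitely many further variables. The coefficient of $s_{\mu_1}\cdots s_{\mu_l}$ in the product $\prod_i\bigl(1+\sum_{j\ge h}s_jx_i^j\bigr)$ is $m_\mu$. The images of this product under $\ev$ and $\ev\circ\Phi$ are the two sides of Lemma~\ref{LemmaRelations}\ref{Rel_D} for $\psi=\sum_js_j(z-\zeta)^{j-h}$. Therefore
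\begin{equation}\label{EqRmu}
\ev(r_\mu)\;=\;\ev\bigl(\Phi(r_\mu)\bigr)\,.
\end{equation}
Moreover, $\ev(r_\nu)\in I$, and so Lemma~\ref{LemmaRelations}\ref{Rel_C} gives
\begin{equation}\label{EqRnu}
\ev(\eta^{hn}r_\nu)\;=\;\ev\Bigl(\Phi\bigl(\eta^{hn}-X(\eta)^h\bigr)\cdot r_\nu\Bigr)\,.
\end{equation}

\medskip\noindent
3. Let $I_w\subset R$ be the additive span of the images of all monomials in $S_+$ of weight $\ge w$. Let $s\in S_+$ be homogeneous of weight $w\ge(2h-1)n$. By \eqref{EqSpan} it is a sum of homogeneous multiples of the $r_\mu$ and of scalar multiples of the $\eta^{w-|\nu|}r_\nu$. Here $|\nu|\le(h-1)n$, so that $w-|\nu|\ge hn$. The right sides of \eqref{EqRmu} and \eqref{EqRnu} involve only monomials in $S_+$ of larger weight than the left sides. Hence $\ev(s)\in I_{w+1}$, and so $I_w=I_{w+1}$ for all $w\ge(2h-1)n$.

On the other hand $\chi'(\zeta)-\zeta^n$ is nilpotent, so a power of $\zeta$ kills $I$ by Lemma~\ref{LemmaRelations}\ref{Rel_C}. As $I$ is nilpotent, $I_w=0$ for large $w$. The lemma follows.
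\end{proof}

\begin{proposition}\label{PropBound}
We have $Z^{(2h-1)n}=0$.
\end{proposition}

\begin{proof}
1. If $h=1$, then $\chi=z^n$ by Lemma~\ref{LemmaRelations}\ref{Rel_A} with $m=0$.

\medskip\noindent
2. Let $h=2$. Then $\chi'=z^n$ by Lemma~\ref{LemmaRelations}\ref{Rel_A}. Consider the commutative ring $B=R[Z]$ and its element $x=Z-\zeta$. View $Y=Z'-\zeta$ as an $n\times n$ matrix over $B$ via $R\to B$, and $x$ as a scalar. Then $\det(x-Y)=\chi'(Z)=Z^n$ in $B$. We also have $\det(x^2-Y^2)=0$ by the Cayley--Hamilton theorem, because $\hat\Psi\hat F$ and $\hat F\hat\Psi$ have the same characteristic polynomial. The identity
\[
(x-Y)^3\;=\;(x^2-Y^2)(Y-3x)+4x^2(x-Y)\;=\;(x-Y)\bigl((x+Y)(Y-3x)+4x^2\bigr)
\]
shows, on expanding the determinant of the last factor modulo $x^2$, that $Z^{3n}=\det(x-Y)^3$ lies in the ideal of $B$ generated by $\det(x^2-Y^2)$ and $x^2\chi'(Z)$. The second generator vanishes by Lemma~\ref{LemmaRelations}\ref{Rel_B}.

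\medskip\noindent
3. Let $h\ge3$ and $e=(2h-1)n$. In $S[z]$ write $z^e=X(z)G+G_0$ with $\deg_zG_0<n$. Divide $G$ by $(z-\eta)^h$ with respect to $z$, and divide the remainder by $X(\eta)^h$ with respect to $\eta$. This leaves a homogeneous $G_1$ of weight $e-n$ with $\deg_zG_1<h$ and $\deg_\eta G_1<hn$. Put $H=X(z)G_1+G_0$. Then
\[
z^e\;\equiv\;H\quad\text{modulo}\quad\bigl(X(z)(z-\eta)^h,\;X(z)X(\eta)^h\bigr)\,.
\]
Extend $\Phi$ by $z\mapsto z$ and $\ev$ by $z\mapsto Z$. Lemma~\ref{LemmaRelations}\ref{Rel_B} and \ref{Rel_C} give $Z^e=\ev(\Phi(H))$.

The variables $\alpha_i$ contribute to the weight of each monomial of $G_1$ at least
\[
(e-n)-(h-1)-(hn-1)\;=\;(h-2)(n-1)\;\ge\;n-1\,,
\]
and to the weight of each monomial of $G_0$ at least $e-n+1\ge n$. The map $\Phi$ at least doubles this contribution. So every monomial of $\Phi(H)$ has weight $\ge e+n-1$, and it lies in the ideal $(z^n,\alpha_1,\ldots,\alpha_n)$. Its remainder modulo $X(z)$ has degree at most $n-1$ in $z$. The coefficients of this remainder are therefore homogeneous elements of $S_+$ of weight $\ge e$. By Lemma~\ref{LemmaWeight} and $\chi(Z)=0$ we conclude that $\ev(\Phi(H))=0$.
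\end{proof}

To pass from $2h-1$ to $h\circ h$ we use a formula of Plagne \cite{Plagne} and of Eliahou and Kervaire \cite{EK}. We include a proof of the case we need.

\begin{lemma}\label{LemmaHopf}
$h\circ h=\min_{i\ge0}\,\bigl(2\lceil h/p^i\rceil-1\bigr)\,p^i$.
\end{lemma}

\begin{proof}
Put $h_i=\lceil h/p^i\rceil$. The subring of $\BF_p[x,y]/(x^h,y^h)$ generated by $x^{p^i}$ and $y^{p^i}$ is isomorphic to $\BF_p[x,y]/(x^{h_i},y^{h_i})$. Hence $h\circ h\le(2h_i-1)p^i$ for all $i$. Now write $h\circ h=up^i$ with $p\nmid u$. Then $u=h_i\circ h_i$, and so $\binom{u}{j}\equiv0\bmod p$ for $u-h_i<j<h_i$. If $u<2h_i-1$, this range is not empty. From $j\binom{u}{j}=u\binom{u-1}{j-1}$ and $(u-j)\binom{u}{j}=u\binom{u-1}{j}$ we then get $\binom{u-1}{j}\equiv0$ for $u-h_i\le j<h_i$. This contradicts the minimality of $u$. Thus $u=2h_i-1$.
\end{proof}

\begin{corollary}\label{CorHopf}
We have $Z^{(h\circ h)n}=0$.
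\end{corollary}

\begin{proof}
The data $Z^{p^i}$, $\zeta^{p^i}$, $\hat F$, $\hat\Psi(Z-\zeta)^{h_ip^i-h}$ satisfy \eqref{EqMatrices} with $h_i=\lceil h/p^i\rceil$ in place of $h$. Proposition~\ref{PropBound} gives $Z^{(2h_i-1)p^in}=0$ for all $i$. Now apply Lemma~\ref{LemmaHopf}.
\end{proof}

For large $n$ the relation \eqref{EqCharPoly} yields a better bound.

\begin{proposition}\label{PropSlope}
Let $h\ge2$ and $\hat q^m\ge h$. Assume that $\chi\xi'=\chi'\xi$ for monic polynomials $\xi,\xi'\in R[z]$ of the same degree which divide $(z-\zeta)^D$, where $D\ge1$. Then $Z^{2n+m(D+h)-2}=0$.
\end{proposition}

\begin{proof}
We use the following remark twice. Let $u,v$ be elements of a commutative ring and let $P=\sum_{i=0}^Lc_iu^{L-i}v^i$ with $c_0$ a unit. Then
\begin{equation}\label{EqForm}
u^{L+N-1}\;\in\;(P,v^N)\qquad\text{for all }N\ge1\,.
\end{equation}
Indeed, $u^{L+N-1-i}v^i$ lies in this ideal for $i\ge N$, and then for all $i\ge0$ by descending induction.

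\medskip\noindent
1. Applying $\hat\sigma^i$ to $\chi\xi'=\chi'\xi$ shows that $\hat\sigma^i(\chi)$ divides $\hat\sigma^{i+1}(\chi)\cdot(z-\zeta^{\hat q^i})^D$. Since $m\ge1$ and $\hat\sigma^m(\chi)=z^n$, the polynomial $\chi'$ divides
\[
P\;:=\;z^n\prod_{i=1}^{m-1}(z-\zeta^{\hat q^i})^D\,.
\]
Now $\chi'(\xi-\xi')=(\chi-\chi')\xi'$. So the class of $\xi-\xi'$ in $R[z]/(\xi')$ is killed by $P$, and it is also killed by $(z-\zeta)^D$. Each linear factor of $P$ is the sum of $z-\zeta$ and a unit multiple of $\zeta$. By \eqref{EqForm} with $u=\zeta$ and $v=z-\zeta$, the class is killed by $\zeta^N$ for $N=n+mD-1$. As $\deg(\xi-\xi')<\deg\xi'$, this means $\zeta^N(\xi-\xi')=0$. Hence $\zeta^N(\chi-\chi')=0$, and $\zeta^NI=0$ by \eqref{EqContent}.

\medskip\noindent
2. The matrix $Z^n=Z^n-\chi(Z)$ has entries in $I$, so $\zeta^NZ^n=0$. Put $\hat F_m=\hat F\,\hat\sigma(\hat F)\cdots\hat\sigma^{m-1}(\hat F)$ and $\hat\Psi_m=\hat\sigma^{m-1}(\hat\Psi)\cdots\hat\sigma(\hat\Psi)\,\hat\Psi$. By \eqref{EqMatrices} and $\hat\sigma^m(\chi)=z^n$ we have
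\[
Z^n\prod_{i=0}^{m-1}(Z-\zeta^{\hat q^i})^h\;=\;\hat F_m\,\hat\sigma^m(Z)^n\,\hat\Psi_m\;=\;0\,.
\]
Now \eqref{EqForm} with $u=Z$, $v=\zeta$ and $L=mh$ gives $Z^{mh+N-1}\cdot Z^n=0$.
\end{proof}

\section{Dual isogenies}\label{SectDual}

We can now prove the main theorem. The statement in the introduction is its first case, by Theorem~\ref{ThmIsog} and because $\omega_{M(\ulE)}$ is dual to $\Lie E$.

\begin{theorem}\label{ThmMain}
Let $M'\subset M$ be an isogeny of degree $\Fd$, either between the motives of two Anderson $A$-modules or between two effective $A$-motives over $R$. Suppose that $\omega_M$ and $\omega_{M'}$ have rank $d$ and are killed by $\CJ^h$, where $h\ge1$. Then $V=M/M'$ is killed
\begin{enumerate}
\item \label{Main_A} by $\Fd$, if every $a\in A$ has the same characteristic polynomial on $\omega_M$ and on $\omega_{M'}$, which holds if $R$ is reduced, or $R$ is flat over $A$, or $h=1$;
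\item \label{Main_B} by $\Fd^{h\circ h}$ in all cases;
\item \label{Main_C} by $\Fd^2\cdot\rad(\Fd)^{h(d+1)\lceil\log_qh\rceil}$ in all cases.
\end{enumerate}
Part \ref{Main_B} holds for every finite $A$-shtuka of degree $\Fd$ which is bounded by $h$.
\end{theorem}

\begin{proof}
Let $\Fp$ divide $\Fd$ and put $n=\ord_\Fp\Fd$. Whether $\Fp^e$ kills $V_\Fp$ can be checked over the local rings of $R\otimes_{\BF_q}\BF_\Fp$. So we may use Proposition~\ref{PropLocal}, and then $\Fp^e$ kills $V_\Fp$ if and only if $Z^e=0$.

If $\chi=\chi'$, then the nilpotent coefficients of $\chi$ vanish and $Z^n=0$. This settles all three parts when $\gamma(\Fp)$ contains a unit. Otherwise we are in the setting of Section~\ref{SectMatrices}, and \ref{Main_B} is Corollary~\ref{CorHopf}. Under the hypothesis of \ref{Main_A} we have $\xi=\xi'$, so $\chi=\chi'$ by \eqref{EqCharPoly}.

We check that this hypothesis holds in the three listed cases. If $R$ is reduced or $h=1$, both characteristic polynomials of $a$ are $(T-\gamma(a))^d$. If $R$ is flat over $A$, it is a subring of $R\otimes_A\Frac(A)$, and we may compare the polynomials over the latter ring. There $\CJ$ is coprime to every non-zero element of $A$. So $F$ is bijective by Lemma~\ref{LemmaTorsion} and Definition~\ref{DefShtuka}, and hence $\omega_{M'}\cong\omega_M$.

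For \ref{Main_C} we may assume $h\ge2$ and $d\ge1$, because otherwise \ref{Main_A} applies. Let $Y$ be the matrix by which $z\in A$ acts on $\omega_M$ or on $\omega_{M'}$. Then $(Y-\zeta)^h=0$, so the scalar matrix $(z-\zeta)^h$ over the polynomial ring $R[z]$ is a multiple of $z-Y$. Taking determinants shows that $\xi$ and $\xi'$ divide $(z-\zeta)^{dh}$. Now apply Proposition~\ref{PropSlope} with $D=dh$ and $m=\lceil\log_qh\rceil$.
\end{proof}

\begin{corollary}\label{CorDual}
Let $f\colon\ulE\to\ulE'$ be an isogeny of degree $\Fd$ between Anderson $A$-modules of dimension $d$. Let $a$ be a non-zero element of $\Fd^{d\circ d}$, or of any other ideal provided by Theorem~\ref{ThmMain}.
\begin{enumerate}
\item \label{CorDual_A} There is a unique morphism $g\colon\ulE'\to\ulE$ with $g\circ f=\phi_a$ and $f\circ g=\phi'_a$.
\item \label{CorDual_B} If one of $\ulE$ and $\ulE'$ is abelian, then both are, and $g$ is an isogeny.
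\end{enumerate}
Likewise, an isogeny of effective $A$-motives has a dual isogeny with respect to every non-zero element of the ideals in Theorem~\ref{ThmMain}.
\end{corollary}

\begin{proof}
Write $M'\subset M$ for the isogeny of motives and $V=M/M'$. As $aV=0$, multiplication by $a$ defines a morphism $M\to M'$, and this is the only one whose compositions with the inclusion equal $a$. With (F1) this proves \ref{CorDual_A}. If $M$ and $M'$ are effective $A$-motives, they have the same rank and $M'/aM$ is finitely generated over $R$, being a quotient of $M'/aM'$. So $M\to M'$ is an isogeny by \cite[Lemma~2.2]{Hartl}.

Suppose that $\ulE$ is abelian. Let $\Delta\subset A\otimes_{\BF_q}A$ be the ideal of the diagonal, which is invertible. In the exact sequence of $A_R$-modules
\[
0\longto\Delta\otimes_AV\longto A\otimes_{\BF_q}V\longto V\longto0
\]
the middle term is finite projective, and the left term is a direct summand of a finite sum of copies of it. By Schanuel's lemma $M'$ is finite projective over $A_R$. It has the rank of $M$, because $aM\subset M'$. So $\ulE'$ is abelian.

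Suppose that $\ulE'$ is abelian. Then $\phi'_a$ is an isogeny by Theorem~\ref{ThmIsog}. So $\ker g\subset\ker\phi'_a$ is finite, and $g$ is an isogeny by (F3). The previous paragraph, applied to $g$, shows that $\ulE$ is abelian.
\end{proof}

Recall that an effective $A$-motive $\ulN$ has \emph{dimension $d$} if $\omega_N$ has rank $d$ and is killed by $\CJ^d$.

\begin{corollary}\label{CorImage}
Let $\ulE$ be an abelian Anderson $A$-module of dimension $d$ over $R$. Every effective $A$-motive $\ulN$ of dimension $d$ which is isogenous to $\ulM(\ulE)$ is the motive of an abelian Anderson $A$-module over $R$ isogenous to $\ulE$.
\end{corollary}

\begin{proof}
Passing to a dual isogeny if necessary, we have an isogeny $N\subset M(\ulE)$. Apply Theorem~\ref{ThmIsog}\ref{ThmIsog_C}.
\end{proof}

\begin{remark}\label{RemHayes}
By the theory of Hayes there is a Drinfeld $A$-module of rank one over a non-zero finite \'etale $A$-algebra $A^+$; see \cite[\S\,7.4]{Goss}. Its motive $L$ is invertible and satisfies $\tau_L(\sigma^*L)=\CJ L$.

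This extends Theorem~\ref{ThmMain}\ref{Main_B} to the non-effective $A$-motives of \cite[Definition~2.1]{Hartl}. Let $M'\subset M$ be an isogeny of such motives, and choose $b\in\BZ$ and $h\ge1$ with $\CJ^{b+h}N\subset\tau_N(\sigma^*N)\subset\CJ^bN$ for $N=M$ and $N=M'$. Over the faithfully flat $R$-algebra $R\otimes_AA^+$, tensoring with $L^{\otimes(-b)}$ makes both motives effective, with cokernels of $\tau$ killed by $\CJ^h$. It changes neither the annihilator of $M/M'$ nor the ranks of its primary components. So the degree $\Fd$ is defined by the same formula, and $\Fd^{h\circ h}$ kills $M/M'$.
\end{remark}

\section{Optimality of the exponents}\label{SectSharp}

\begin{theorem}\label{ThmSharp}
Let $\Fp\subset A$ be a maximal ideal and let $1\le h\le d$. Over suitable Artinian $A$-rings there are isogenies between abelian Anderson $A$-modules of dimension $d$, with Lie algebras killed by $\CJ^h$,
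\begin{enumerate}
\item \label{Sharp_A} of degree $\Fp$, whose kernel has annihilator $\Fp^{h\circ h}$;
\item \label{Sharp_B} of degree $\Fp^n$, whose kernel has annihilator $\Fp^{2n}$, for any $n\ge1$, provided $h\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z$, $\delta$ and $\hat q$ be as in Section~\ref{SectShtukas}, and let $k$ be an algebraic closure of $\BF_\Fp$. The map $A\to\BF_\Fp[[z]]\subset k[[z]]$ extends to the \'etale $A$-algebra $A^+$ of Remark~\ref{RemHayes}. So there is a Drinfeld module of rank one over $k[[z]]$. For a nilpotent element $u$ of a $k$-algebra $R$, the substitution $z\mapsto u$ yields a homomorphism $\gamma_u\colon A\to R$, an ideal $\CJ_u\subset A_R$, and a Drinfeld module $\ulD_u$ of rank one over $(R,\gamma_u)$. Note that $\gamma_u(\Fp)$ generates the ideal $(u)$, and that the image of $\CJ_\zeta$ in $A_R/\CJ_u=R$ is $(u-\zeta)$. Hence, if $(u_i-\zeta)^h=0$ for all $i$, then $\ulD_{u_1}\times\ldots\times\ulD_{u_d}$ is an abelian Anderson $A$-module over $(R,\gamma_\zeta)$ whose Lie algebra is killed by $\CJ_\zeta^h$. In both parts the base will be $(R,\gamma_\zeta)$.

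\medskip\noindent
\ref{Sharp_A} The elements $x=u-\zeta$ and $y=u^{\hat q}-\zeta$ generate the maximal ideal of $k[[u,\zeta]]$. Put
\[
R\;=\;k[[u,\zeta]]/(x^h,y^h)\;\cong\;k[x,y]/(x^h,y^h)\,.
\]
Since $x-y=u(1-u^{\hat q-1})$, we have $u^e=0$ if and only if $e\ge h\circ h$. Let $\ulD'$ be obtained from $\ulD_u$ by raising all coefficients to the $\hat q$-th power. The ring $A$ acts on its Lie algebra through $\gamma_{u^{\hat q}}$, so $\CJ_\zeta^h$ kills this Lie algebra as well. Consider the isogeny
\[
f\;=\;\tau^\delta\times\id\colon\;\ulD_u\times\ulD_u^{d-1}\;\longto\;\ulD'\times\ulD_u^{d-1}.
\]
The module $V=\coker\ulM(f)$ has rank $\delta$. As $\Lie\tau^\delta=0$, it has the quotient $A_R/\CJ_u=R$, whose annihilator in $A$ is $\Fp^{h\circ h}$. In particular $V_\Fp\ne0$. Its rank is divisible by $\delta$, so $V=V_\Fp$ and $f$ has degree $\Fp$. The annihilator of $V$ is contained in $\Fp^{h\circ h}$, and it equals this ideal by Theorem~\ref{ThmMain}\ref{Main_B}.

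\medskip\noindent
\ref{Sharp_B} Put $R=k[\zeta,\epsilon]/(\zeta^n,\epsilon^2)$ and $u=\zeta+\epsilon$. Since $\zeta^n=0$, we have $\Fp^nA_R\subset\CJ_\zeta$. So there is an invertible ideal $\Fi\subset A_R$ with
\begin{equation}\label{EqIdeal}
\Fi\cdot\CJ_\zeta\;=\;\Fp^n\cdot\CJ_u\,.
\end{equation}
Since $\epsilon^q=0$, the sets $\sigma(\CJ_\zeta)$ and $\sigma(\CJ_u)$ generate the same invertible ideal. Hence $\sigma(\Fi)$ generates $\Fp^nA_R$. Let $L=M(\ulD_u)$ and $L'=\Fi L$. Then
\[
\tau_L(\sigma^*L')\;=\;\Fp^n\cdot\tau_L(\sigma^*L)\;=\;\Fp^n\CJ_uL\;=\;\CJ_\zeta L'\,.
\]
By \eqref{EqIdeal} the quotient $L/L'$ is killed by a power of $\Fp$. So it is finite locally free over $R$ by \cite[Lemma~2.2]{Hartl}, and \eqref{EqIdeal} shows that its rank is $n\delta$. By Theorem~\ref{ThmIsog}\ref{ThmIsog_C} the submodule $L'\oplus L^{d-1}\subset L^d$ defines an isogeny $\ulD_u^d\to\ulE'$ of degree $\Fp^n$. Here $\ulE'$ is abelian, and both Lie algebras are killed by $\CJ_\zeta^2$.

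For $e\ge n$, equation \eqref{EqIdeal} shows that $\Fp^e\subset\Fi$ if and only if $\Fp^{e-n}\CJ_\zeta\subset\CJ_u$. In $A_R/\CJ_u=R$ this says $u^{e-n}\epsilon=\zeta^{e-n}\epsilon=0$, that is, $e\ge2n$.
\end{proof}

The bound in Theorem~\ref{ThmMain}\ref{Main_A} is attained already over a field, by the inclusions $\Fd L\subset L$ for a motive $L$ of rank one.

\section{Fibers of morphisms}\label{SectFibers}

In this section $A$-motives need not be effective. Thus $\tau_M$ is an isomorphism between $\sigma^*M$ and $M$ away from the zero locus of $\CJ$. We use Hartl's rigidity result \cite[Proposition~2.5]{Hartl}: if $\Spec R$ is connected, a morphism of $A$-motives which vanishes over some non-zero $R$-algebra is zero. The use of Frobenius orbits in the following proof is familiar over fields; see for example \cite[\S\,2]{Stalder}.

\begin{theorem}\label{ThmFibers}
Let $\Spec R$ be non-empty and connected, and let $f\colon\ulM\to\ulN$ be a morphism of $A$-motives over $R$.
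\begin{enumerate}
\item \label{Fibers_A} There is an element $0\ne a\in A$ such that $(\coker f)[\tfrac1a]$ is locally free of constant rank over $A_R[\tfrac1a]$.
\item \label{Fibers_B} If $f$ is an isogeny over one residue field of $R$, then $f$ is an isogeny. This also holds for morphisms of abelian Anderson $A$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{Fibers_A} The exterior powers $\wedge^if$ are morphisms of $A$-motives. Let $r\ge0$ be maximal with $\wedge^rf\ne0$, and let $Y\subset\Spec A_R$ be the zero scheme of $\wedge^rf$. By rigidity $\wedge^rf$ is non-zero over every algebraically closed field $\Omega$ which is an $R$-algebra. Since $A_\Omega$ is a Dedekind domain, the affine scheme $Y$ is quasi-finite over $R$. By Zariski's main theorem the cardinalities of the sets $Y(\Omega)\subset\Hom_{\BF_q}(A,\Omega)$ are bounded by an integer $l$.

Because $f$ commutes with $\tau$, the zero loci of $\wedge^rf$ and $\sigma^*\wedge^rf$ agree away from that of $\CJ$. So $Y(\Omega)$ and its image under the $q$-Frobenius of $\Omega$ agree outside one point. Two finite sets of the same cardinality with this property are equal. Thus Frobenius permutes $Y(\Omega)$, and for $t\in A\smallsetminus\BF_q$ the element $a=t^{q^{l!}}-t$ vanishes at every point of $Y$. Over $A_R[\tfrac1a]$ the map $\wedge^rf$ is nowhere zero and $\wedge^{r+1}f=0$. Hence the cokernel of $f$ is locally free of rank $\rk\ulN-r$ there.

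\smallskip\noindent
\ref{Fibers_B} The hypothesis implies $r=\rk\ulM=\rk\ulN$. So $\coker f$ is killed by a power of $a$ and is finitely generated over $R$. By \cite[Lemma~2.2]{Hartl}, $f$ is an isogeny. The last assertion follows with Theorem~\ref{ThmIsog}\ref{ThmIsog_A}.
\end{proof}

\begin{example}
Unlike Theorems~\ref{ThmIsog} and \ref{ThmMain}, part \ref{Fibers_B} needs the modules to be abelian. Take $A=\BF_q[t]$, $R=\BF_q[u]$, $\gamma(t)=0$, and $E=\BG_{a,R}$ with $\phi_t=0$. The endomorphism $1+u\tau$ is an isogeny on every fiber, but it is not finite.
\end{example}

\end{document}
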